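\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\En}{{\cal E}}
\newcommand{\Ey}{{\cal E}_{\rm yr}}
\begin{document}

\title{Exact mean-field yrast states of multicomponent Bose-Einstein
condensates on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We determine the states of lowest mean-field energy at fixed angular
momentum for a Bose gas on a ring with any number of components, equal
masses, and a common repulsive coupling. The result is rigorous, uses
no ansatz, and covers all couplings, populations, and angular momenta.
Outside the linear part of the dispersion relation the minimizer is
unique up to symmetries, and it is either a plane wave or a single
gray-bright elliptic wave. Its energy depends on the populations only
through the largest one. We also obtain a necessary and sufficient
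condition for the dispersion relation to have a local minimum. Currents
with large winding number $q$ can be metastable up to a minority
fraction $\sim 1/(2\pi q)$, far above the plane-wave limit $1/(4q^2)$.

\end{abstract}

\maketitle

\section{Introduction}

The lowest energy of a superfluid on a ring, regarded as a function of
the angular momentum, is known as the yrast line. Its local minima
describe persistent currents \cite{bloch}, which have been observed in
two-component condensates \cite{beattie}. In mean-field theory the
states on this line are traveling waves \cite{jackson}. There are many
such waves, and the difficulty is to decide which one has the lowest
energy.

For two components with equal masses and couplings, i.e., for the
Manakov system \cite{manakov}, a linear portion of the yrast line is
known exactly \cite{prl,anoshkin}. Smyrnakis, Magiropoulos, Kavoulakis,
and Jackson \cite{smkj} treated the remainder by assuming a linear
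relation between the two densities. This leads to elliptic waves, which
had also been found by Porubov and Parker \cite{porubov}.
Reference \cite{smkj} identified the gray-bright waves with the yrast
states at weak coupling and followed them numerically to moderate
coupling.

The most complete picture is due to Wu and Zaremba \cite{wz}. They found
a sequence of plane-wave states at which the line has cusps, and the
coupling at which such a cusp becomes a local minimum. Their analysis
adopts the same ansatz, selects the gray-bright waves with one density
minimum, and solves the phase constraints numerically. The plane-wave
conditions were later recovered by expanding around these states
\cite{smek,asym}, and numerical minimization supports the whole picture
\cite{tang}. To our knowledge it has not been proved. The ansatz is a
real restriction, since the general traveling wave is associated with a
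curve of genus two \cite{ceek,ks}. Moreover, for unequal couplings
distinct branches are found to cross \cite{tang}. The closest rigorous
variational results of which we are aware concern a single periodic
component \cite{glt} and dark-bright waves on the infinite line
\cite{lopez}.

Here we solve the minimization problem itself, for any number of
components. Two observations make this possible. First, the minority
atoms must occupy the lowest level of the mean-field Hamiltonian, and
this forces the linear relation between the densities. Second, the
angular momentum and the inverse coupling of the elliptic waves are,
up to constant factors, the derivatives of one function that obeys a
linear elliptic differential equation. As a result the constraints never
have more than one solution.

The solution also shows that the threshold for persistent currents given
in Refs.\,\cite{wz,smek}, which is correct for plane waves, is not the
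threshold for the yrast line as a whole. For every winding number
$q\ge 2$ there are populations for which no plane wave gives a local
minimum but a gray-bright wave at rest does.

Section II introduces the model and states the main theorem. The
differential equation is derived in Sec.\,III and applied to the
constraints in Sec.\,IV. Section V identifies the minimizers and
completes the proof. Cusps and persistent currents are the subject of
Sec.\,VI, and Sec.\,VII contains a summary. Two appendices supply
technical details.

\section{Model and elliptic waves}

Let $\psi=(\psi_1,\dots,\psi_d)$, $d\ge2$, be a $2\pi$-periodic order
parameter in the Sobolev space $H^1$. We write $\av{\cdot}$ for the
average over the angle $\theta$, $p=-i\partial_\theta$, and
$n=|\psi|^2$. The energy and the angular momentum per particle are
\begin{equation}
\En=\av{|\psi'|^2+\tfrac{\gamma}{2}n^2},\qquad
L=\av{\psi^*\cdot p\psi},
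\label{energy}
\end{equation}
with $\gamma>0$. In the notation of Ref.\,\cite{smkj},
$\gamma=N\gamma_0L_0/(2\pi^2)$. An yrast state minimizes $\En$ subject
to $L=\ell$ and $\av{|\psi_j|^2}=x_j>0$, where $\sum_jx_j=1$. The
minimum is denoted by $\Ey(\ell)$. We take $x_1$ to be the largest
fraction and set
\begin{equation}
x_A=x_1,\qquad x_B=1-x_1,\qquad \beta=2/\gamma .
\end{equation}
Complex conjugation and the boosts $\psi\to e^{ij\theta}\psi$, with $j$
an integer, preserve $\En-L^2$. Hence $\Ey(\ell)-\ell^2$ is even and has
period one \cite{bloch}, and it suffices to treat $0\le\ell\le1/2$.

We describe the candidate states through the band structure of the
Lam\'e equation \cite{ww}. For $0<m<1$ let $K(m)$ and $E(m)$ be the
complete elliptic integrals, $\omega=K/\pi$, $h=E/K$, and
$\tau=\pi K(1-m)/K(m)$. The function
\begin{equation}
w=\omega^2[h-{\rm dn}^2(\omega\theta|m)]
=-\sum_{j\ge1}\frac{j\cos j\theta}{\sinh j\tau}
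\label{w}
\end{equation}
has period $2\pi$ and zero mean. We label it by
\begin{equation}
s=\av{w^2}=\frac12\sum_{j\ge1}\frac{j^2}{\sinh^2j\tau},
\label{s}
\end{equation}
which is analytic in $m$, has a positive derivative, and takes all
values in $(0,\infty)$. One has $w'^2=-4R(-w)$, where
\begin{gather}
R(y)=\prod_{i=1}^3(y-y_i)=y^3+ay^2+by+c,\label{R}\\
y_1=-\omega^2h,\quad y_2=\omega^2(1-m-h),\quad y_3=\omega^2(1-h).
\nonumber
\end{gather}
Since $w$ oscillates between $-y_3$ and $-y_2$ with zero mean,
$y_1<y_2<0<y_3$. In particular $c<0$.

The equation $-\phi''+2w\phi=\epsilon\phi$ has exactly two bands. In
terms of $y=\epsilon-a$ they are $y_1\le y\le y_2$ and $y\ge y_3$. The
normalized Bloch waves are (see Appendix 1)
\begin{equation}
\phi=\sqrt{1+\frac wy}\,
\exp\Big(-i\int_0^\theta\frac{J\,d\theta}{1+w/y}\Big),
\quad J^2=\frac{R(y)}{y^2}.
\label{blochwave}
\end{equation}
At $y_1$, $y_2$, and $y_3$ they are understood as multiples of dn, cn,
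and sn. The quasimomentum is $v=J\av{(1+w/y)^{-1}}$. Its modulus
increases from $0$ to $1/2$ across the lower band and from $1/2$ to
infinity across the upper one. When $u-v$ is an integer,
$e^{iu\theta}\phi$ is a periodic eigenfunction of
\begin{equation}
H_{u,s}=(p-u)^2+2w,
\end{equation}
with mean angular momentum $u-J$.

For real $u$ and $s>0$ we select two of these eigenfunctions. The first,
$\varphi_B$, is the ground state of $H_{u,s}$, which lies in the lower
band. The second, $\varphi_A$, lies in the upper band and has $v=u$ for
$u\ge1/2$ and $v=u-1$ for $u\le1/2$. The corresponding values of
$\epsilon$, $y$, and $J$ carry an index $\alpha=A,B$. Since
$y_B<0<y_A$, the state
\begin{equation}
\Psi_{u,s}=(\sqrt{x_1}\,\varphi_A,\sqrt{x_2}\,\varphi_B,\dots,
\sqrt{x_d}\,\varphi_B)
\label{Psi}
\end{equation}
has one density dip in its first component and one peak, at the same
place, in all the others. Its angular momentum is $\Lambda$ and its
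density is $n=1+Fw$, where
\begin{equation}
\Lambda=u-x_AJ_A-x_BJ_B,\qquad
F=\frac{x_A}{y_A}+\frac{x_B}{y_B}.
\label{LF}
\end{equation}
If $F=\beta$, then $\gamma n=\gamma+2w$. In that case $\Psi_{u,s}$ is a
traveling wave of the Gross-Pitaevskii equations with angular velocity
$2u$. For $d=2$ these are the gray-bright waves of
Refs.\,\cite{smkj,wz}.

The remaining candidates are the plane waves
\begin{equation}
\Pi_k=(\sqrt{x_1},\sqrt{x_2}\,e^{ik\theta},\dots,
\sqrt{x_d}\,e^{ik\theta}),\quad k\ge1.
\end{equation}
With each of them we associate the function
\begin{equation}
F_k(u)=\frac{x_A}{u^2-\frac14}-\frac{x_B}{\frac14-(u-k)^2},
\quad |u-k|<\tfrac12,
\label{Fk}
\end{equation}
and its supremum $\beta_k$. Suppose that $x_A>x_B$. Then
$\beta_1=+\infty$, while for $k\ge2$ the supremum is finite and
attained. The sign of $F_k$ is that of $\frac14-x_A(u-k)^2-x_Bu^2$,
which is at most $\frac14-k^2x_Ax_B$. Therefore
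\begin{equation}
\beta_k>0\quad\Longrightarrow\quad kx_B<1/2 .
\label{half}
\end{equation}

{\bf Theorem 1.} {\it Let $\gamma>0$ and $0\le\ell\le1/2$.

(a) If $\ell\le x_B$, then $\Ey=\gamma/2+\ell$. The yrast states are the
states ${\bf c}_0+{\bf c}_1e^{i\theta}$ that obey the constraints and
have ${\bf c}_0^*\cdot{\bf c}_1=0$.

(b) If $\ell=kx_B$ for an integer $k\ge2$ and $\beta\le\beta_k$, the
yrast state is $\Pi_k$, and $\Ey=\gamma/2+k^2x_B$.

(c) In all other cases the equations
\begin{equation}
\Lambda(u,s)=\ell,\qquad F(u,s)=\beta
\label{constraints}
\end{equation}
have exactly one solution. The yrast state is $\Psi_{u,s}$, and
\begin{equation}
\Ey=\frac\gamma2+x_A\epsilon_A+x_B\epsilon_B-u^2+2u\ell-\beta s .
\label{Eyr}
\end{equation}

In cases (b) and (c) the yrast state is unique up to a rotation of the
ring and a constant phase in each component.}

For $d=2$, part (a) is known \cite{prl,anoshkin}, and the condition in
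part (b) is the one found in Refs.\,\cite{wz,smek}. If no component
holds more than half of the atoms, part (a) gives the entire yrast line.

\section{Dispersion relation and its generating function}

Both $\epsilon_A$ and $\epsilon_B$ are real analytic in the half plane
$s>0$ and invariant under $u\to1-u$ (see Appendix 1). For either of them
the Hellmann-Feynman theorem gives
\begin{equation}
\epsilon_u=2J,\qquad
\epsilon_s=\av{2(1+w/y)\,\partial_sw}=\frac1y,
\label{HF}
\end{equation}
where the subscripts $u$ and $s$ denote derivatives. Thus the function
\begin{equation}
G(u,s)=x_A\epsilon_A+x_B\epsilon_B-u^2
\end{equation}
generates both constraints,
\begin{equation}
G_u=-2\Lambda,\qquad G_s=F .
\label{grad}
\end{equation}

Suppose that Eqs.\,(\ref{constraints}) hold. For the state $\Psi_{u,s}$
we then have
\begin{equation}
\En-2u\ell+u^2=x_A\epsilon_A+x_B\epsilon_B-\av{2wn}
+\tfrac\gamma2\av{n^2}.
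\end{equation}
The last two terms equal $-2\beta s$ and $\gamma/2+\beta s$. The energy
of this state is therefore $\gamma/2+G+2u\ell-\beta s$, which is the
right side of Eq.\,(\ref{Eyr}).

We now derive the differential equation for $G$. By
Eqs.\,(\ref{blochwave}) and (\ref{HF}),
\begin{equation}
\epsilon_u^2=4\Big(y+a+\frac by+\frac c{y^2}\Big).
\label{eu2}
\end{equation}
Let a dot denote $d/ds$. Differentiation of Eqs.\,(\ref{HF}) and
(\ref{eu2}), with $y=\epsilon-a(s)$, gives
\begin{gather}
\epsilon_{uu}=2-\frac{2b}{y^2}-\frac{4c}{y^3},\nonumber\\
\epsilon_{ss}=\frac{\dot a}{y^2}-\frac1{y^3},\qquad
\epsilon_{us}=-\frac{\epsilon_u}{y^2}.
\label{second}
\end{gather}
The first formula extends by continuity to the zeros of $\epsilon_u$.
Next we differentiate Eq.\,(\ref{eu2}) with respect to $s$ and insert
the expression for $\epsilon_{us}$:
\begin{multline}
-\frac{2R(y)}{y^4}=\Big(1-\frac b{y^2}-\frac{2c}{y^3}\Big)
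\Big(\frac1y-\dot a\Big)\\
+\dot a+\frac{\dot b}{y}+\frac{\dot c}{y^2}.
\end{multline}
At fixed $s$ this holds on an interval of $y$, so it is an identity in
$y$. The terms in $y^{-3}$ give $b=-2c\dot a$. Equations (\ref{second})
then show that $\epsilon_{uu}-2=4c\,\epsilon_{ss}$. The coefficient $c$
is negative and is the same for both bands. Since $x_A+x_B=1$, we obtain
the elliptic equation
\begin{equation}
G_{uu}+4|c(s)|\,G_{ss}=0 .
\label{pde}
\end{equation}

\section{Solution of the constraints}

In this section $x_A>x_B$. In the half plane $\beta>0$ of the variables
$(\ell,\beta)$, let $\Sigma$ be the union over $k\ge1$ of the sets
\begin{equation}
\ell\in\{kx_B,\,1-kx_B\},\qquad 0<\beta\le\beta_k .
\end{equation}
By Eq.\,(\ref{half}), $\Sigma$ consists of the half lines $\ell=x_B$ and
$\ell=x_A$ and of finitely many bounded slits between them. Its
complement has three connected components: $\ell<x_B$, $\ell>x_A$, and a
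slit strip, which we call $T$.

{\bf Proposition.} {\it The map $\Phi=(\Lambda,F)$ sends the set
$\{(u,s):s>0,\ F>0\}$ bijectively onto $T$, and its inverse is analytic.
On this set $u-1/2$ and $1/2-\Lambda$ have the same sign.}

The proof counts preimages with the Brouwer degree \cite{lloyd}, in the
manner familiar from the theory of planar harmonic maps \cite{duren}.

We begin with the local behavior of $\Phi$. Fix $(u_0,s_0)$, and put
$c_*=|c(s_0)|^{1/2}$ and $\zeta=u-u_0+i(s-s_0)/(2c_*)$. The function $G$
is analytic and not affine. By Eq.\,(\ref{pde}), the first nonzero term
of degree at least two in its Taylor series is harmonic in $\zeta$. It
therefore has the form ${\rm Re}\,(C\zeta^{\nu+1})$, with $C\ne0$ and
$\nu\ge1$. Equation (\ref{grad}) gives
\begin{equation}
\Lambda+ic_*F={\rm const}-\tfrac12(\nu+1)C\zeta^\nu
+O(|\zeta|^{\nu+1}).
\end{equation}
Thus all preimages are isolated and have a positive local degree $\nu$,
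and $\Phi$ is an open map. Its Jacobian is nonzero precisely where
$\nu=1$.

Three facts about the boundary behavior are established in Appendix 1.
First,
\begin{equation}
F<\frac{x_A}{\sqrt{2s}+(u-\frac12)^2}.
\label{bound}
\end{equation}
Second, let $(u,s)\to(u_0,0)$ with $u_0>1/2$. If $|u_0-k|<1/2$, then
\begin{equation}
\Phi\to(kx_B,F_k(u_0)),
\label{edge}
\end{equation}
and if $u_0$ is a half-integer, then $F\to-\infty$. Third, with
$u-\frac12=r\cos\vartheta$ and $\sqrt{2s}=r\sin\vartheta$, we have
\begin{align}
\Lambda&=\tfrac12-\tfrac12(x_A-x_B)\cos\vartheta+O(r),\nonumber\\
F&=(x_A-x_B)/r+O(1)
\label{corner}
\end{align}
as $r\to0$, uniformly in $0<\vartheta<\pi$. The region $u<1/2$ is
covered by the symmetry
\begin{equation}
\Phi(1-u,s)=(1-\Lambda(u,s),F(u,s)).
\label{sym}
\end{equation}

Consider a sequence whose images converge to a point with $\beta>0$. It
is bounded, by Eq.\,(\ref{bound}). If it accumulates at $s=0$, the limit
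of the images belongs to $\Sigma$. Hence $\Phi$ is proper over the
complement of $\Sigma$. The number of preimages, counted with the
weights $\nu$, is consequently constant on each of the three components.

We evaluate this number at large $\beta$, where Eq.\,(\ref{bound})
forces $r$ to be small. By Eq.\,(\ref{corner}), the points $(-1,\beta)$
and $(2,\beta)$ have no preimage, so the number is zero on the outer
components. The preimages of $(1/2,\beta)$ satisfy
$(\beta r,\vartheta)\to(x_A-x_B,\pi/2)$ as $\beta\to\infty$. On a fixed
neighborhood of that point, $(\Lambda,F/\beta)$ converges uniformly to a
diffeomorphism in the variables $(\beta r,\vartheta)$, which sends the
point to $(1/2,1)$. The degree thus has modulus one. Every point of $T$
therefore has exactly one preimage, and $\nu=1$ there.

It remains to exclude preimages of $\Sigma$. Each $F_k$ is continuous
and tends to $-\infty$ as $u\to k+1/2$. By Eqs.\,(\ref{edge}) and
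(\ref{sym}), every $P\in\Sigma$ is then a limit of values of $\Phi$ as
$s\to0$. Suppose that $P$ also had a preimage, and take a small closed
disk around it. The images of the interior and of the exterior of the
disk are open, and they intersect. Their intersection contains a point
near $P$ and outside $\Sigma$, which would have two preimages. This is
impossible.

Finally, injectivity and Eq.\,(\ref{sym}) show that $\Lambda=1/2$ if and
only if $u=1/2$. The sign of $u-1/2$ is therefore constant on each half
of $T$, and Eq.\,(\ref{corner}) determines it. This proves the
proposition.

As a check, Eq.\,(\ref{corner}) gives
$2u=1+\gamma(1-2\ell)+O(\gamma^2)$ at weak coupling, which is the
velocity obtained in Ref.\,\cite{smkj}.

\section{Identification of the yrast states}

We now prove Theorem 1. Any normalized state
$\psi=\sum_j{\bf c}_je^{ij\theta}$ satisfies
\begin{equation}
\En-L-\frac\gamma2=\sum_jj(j-1)|{\bf c}_j|^2
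+\frac\gamma2\av{(n-1)^2}.
\end{equation}
The right side is nonnegative. It vanishes exactly when
$\psi={\bf c}_0+{\bf c}_1e^{i\theta}$ with
${\bf c}_0^*\cdot{\bf c}_1=0$. In that case the matrix
${\bf c}_0{\bf c}_0^\dagger+{\bf c}_1{\bf c}_1^\dagger$ has the diagonal
entries $x_j$ and the eigenvalues $1-\ell,\ell,0,\dots,0$. By the
Schur-Horn theorem \cite{horn}, a Hermitian matrix with prescribed
diagonal and eigenvalues exists if and only if the eigenvalues majorize
the diagonal. Here the condition is $x_1\le1-\ell$, i.e., $\ell\le x_B$.
This proves part (a).

For the rest of the section $x_B<\ell\le1/2$, so that $x_A>x_B$.

\subsection{The minority occupies the lowest level}

We enlarge the class of competing states. Let $\psi=(\psi_A,\psi_B)$,
where $\psi_A$ is a scalar and $\psi_B$ has $\max(3,d-1)$ components.
With $n_\alpha=|\psi_\alpha|^2$, we impose only
$\av{n_\alpha}=x_\alpha$ and $L=\ell$. A minimizer exists, because
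minimizing sequences are bounded in $H^1$, the constraints are weakly
continuous, and $\En$ is weakly lower semicontinuous.

Let $\psi$ be any minimizer of this enlarged problem. There are real
multipliers $u$, $\mu_A$, and $\mu_B$ such that
\begin{equation}
H\psi_\alpha=\mu_\alpha\psi_\alpha,\qquad H=(p-u)^2+V,
\label{GP}
\end{equation}
where $V=\gamma(n-1)$, and such that
\begin{multline}
Q(\xi)=\sum_\alpha\av{\xi_\alpha^*\cdot(H-\mu_\alpha)\xi_\alpha}\\
+2\gamma\av{({\rm Re}\,\psi^*\cdot\xi)^2}\ge0
\label{Q}
\end{multline}
for every variation $\xi$ that preserves the three constraints to first
order. Appendix 2 shows that this holds even when the constraints are
degenerate. By Eq.\,(\ref{GP}), $\psi$ is smooth.

The components of $\psi_B$, of which there are at least three, solve the
same second-order linear equation. Hence there is a constant unit vector
${\bf e}$ with ${\bf e}^*\cdot\psi_B\equiv0$. The variation
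$\xi=(0,g{\bf e})$ is allowed for every periodic $g$, and
Eq.\,(\ref{Q}) gives $\av{g^*(H-\mu_B)g}\ge0$. Thus $\mu_B$ is the
lowest eigenvalue of $H$.

Moreover, $\mu_A>\mu_B$. To see this, let $\Delta$ be the distance from
$u$ to the integers. Since $\av V=0$, a plane-wave trial function gives
$\mu_B\le\Delta^2$. If $\mu_A=\mu_B$, we also have
\begin{equation}
\mu_B=\av{|(p-u)\psi|^2}+\gamma\av{(n-1)^2}\ge\Delta^2 .
\end{equation}
Then $n=1$, and $\psi$ contains only the modes nearest to $u$. As
$0<\ell<1$, these are the modes $0$ and $1$, with orthogonal
coefficients. The argument for part (a) now gives $\ell\le x_B$, a
contradiction.

\subsection{The linear relation between the densities}

For real $\lambda$, the products of two solutions of
\begin{equation}
-g''+Vg=\lambda g
\label{hill}
\end{equation}
span the solution space of
\begin{equation}
f'''=4(V-\lambda)f'+2V'f .
\label{third}
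\end{equation}
The function $\phi_\alpha=e^{-iu\theta}\psi_\alpha$ solves
Eq.\,(\ref{hill}) with $\lambda=\mu_\alpha$, so $n_\alpha$ solves
Eq.\,(\ref{third}) with this value of $\lambda$. Using
$V'=\gamma(n_A'+n_B')$, one finds that
\begin{equation}
f=1-\frac\gamma2\Big(\frac{n_A}{\mu_A-\lambda}
+\frac{n_B}{\mu_B-\lambda}\Big)
\label{f}
\end{equation}
is a periodic solution of Eq.\,(\ref{third}) for every $\lambda<\mu_B$.
The zeros of $f$ in $\lambda$ are the usual separation variables for
these traveling waves (see Refs.\,\cite{ceek,ks}). We show that one of
them is constant.

Choose $\theta_0$ with $n_B(\theta_0)>0$. As $\lambda$ increases from
$-\infty$ to $\mu_B$, $f(\theta_0)$ goes from $1$ to $-\infty$. Fix
$\lambda<\mu_B$ with $f(\theta_0)=0$. Take a real basis $g_0,g_1$ of
solutions of Eq.\,(\ref{hill}) with $g_1(\theta_0)=0$. The expansion of
$f$ contains no term $g_0^2$, and hence $f=g_1g_2$ for some real
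solution $g_2$.

No nonzero real solution $g$ can have two zeros within a distance
$2\pi$. Otherwise the function equal to $e^{iu\theta}g$ between these
zeros, and to zero on the rest of the ring, would be a trial function
for $H$ with energy $\lambda<\mu_B$.

Now $f$ vanishes at $\theta_0$ and at $\theta_0+2\pi$. Thus $g_2$ cannot
be a nonzero multiple of $g_1$. If $g_1$ and $g_2$ were independent, all
zeros of $f$ would be simple. Being periodic, $f$ would have at least
three zeros in $[\theta_0,\theta_0+2\pi]$, and two of them would belong
to the same factor. We conclude that $g_2=0$, i.e., $f\equiv0$. By
Eq.\,(\ref{f}),
\begin{equation}
n_B=\kappa n_A+{\rm const},\qquad
\kappa=-\frac{\mu_B-\lambda}{\mu_A-\lambda}.
\label{linear}
\end{equation}
This is the relation assumed in Refs.\,\cite{smkj,wz}. Since
$-1<\kappa<0$, gray-gray waves are excluded as well.

\subsection{Nonuniform density}

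Suppose that $W=V/2$ is not constant. By Eq.\,(\ref{linear}),
$n_\alpha=x_\alpha(1+W/\eta_\alpha)$ with constants $\eta_A>0>\eta_B$.
Equation (\ref{third}) becomes
\begin{equation}
W'''=12WW'-4(\mu_\alpha-\eta_\alpha)W' .
\label{kdv}
\end{equation}
Two integrations show that $W'^2$ is a cubic polynomial in $W$ with
leading term $4W^3$. The nonconstant periodic solutions with zero mean
are, after a rotation, $W(\theta)=M^2w(M\theta)$, with some $s>0$ and
some integer $M\ge1$.

If $M\ge2$, we can lower the energy by replacing the densities with
$\tilde n_\alpha(\theta)=n_\alpha(\theta/M)$. To construct the new
state, regard $\phi_\alpha$ as a real vector. It solves a scalar
second-order equation with real coefficients, so it stays in a fixed
real plane. If $n_\alpha$ has no zero, then
\begin{equation}
\phi_\alpha=\sqrt{n_\alpha}\,({\bf e}_1\cos\chi+{\bf e}_2\sin\chi),
\quad \chi=\int_0^\theta\frac{C_\alpha\,d\theta}{n_\alpha},
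\end{equation}
where $C_\alpha$ is a constant and ${\bf e}_1,{\bf e}_2$ are orthonormal
as real vectors. We replace $n_\alpha$ by $\tilde n_\alpha$ in this
formula. The values at $0$ and $2\pi$ do not change, so $\psi_\alpha$
remains periodic. The current
${\rm Im}\,\phi_\alpha^*\cdot\phi_\alpha'
=C_\alpha{\rm Im}\,{\bf e}_1^*\cdot{\bf e}_2$ is also unchanged.

If $n_\alpha$ has a zero, then $\phi_\alpha$ is a real function times a
fixed unit vector ${\bf e}_1$. Its current vanishes, and we set
$C_\alpha=0$. The new $\psi_\alpha$ is then taken to be
$e^{iu\theta}\sqrt{\tilde n_\alpha}\,{\bf e}_1$ on a period that begins
at a zero of $\tilde n_\alpha$.

In both cases the three constraints are preserved. In the expression
\begin{equation}
\En-2uL+u^2=\sum_\alpha\Big\langle[(\sqrt{n_\alpha})']^2
+\frac{C_\alpha^2}{n_\alpha}\Big\rangle+\frac\gamma2\av{n^2},
\end{equation}
the gradient terms are divided by $M^2$ and the other terms stay the
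same. This contradicts minimality, and so $M=1$.

Hence $H=H_{u,s}$. Its lowest level is simple, so $\psi_B$ is a constant
vector times $\varphi_B$. Comparison of Eq.\,(\ref{kdv}) with
$w'^2=-4R(-w)$ gives $\mu_A=a+\eta_A$. Thus $\mu_A$ lies in the upper
band, with $y=\eta_A$, and $n_A/x_A$ is the density of the Bloch waves
(\ref{blochwave}). The density fixes the current up to its sign, by
Eq.\,(\ref{radial}) below. Therefore $\phi_A$ is a multiple of one of
these two waves, and its quasimomentum differs from $u$ by an integer.

It follows that, for some integer $j$, the state $e^{-ij\theta}\psi$
equals $\Psi_{u-j,s}$ up to the phase of $\psi_A$ and the constant
direction of $\psi_B$. Here $F(u-j,s)=\beta$, because $V=2w$, and
$\ell=j+\Lambda(u-j,s)$. The proposition gives $0<\Lambda<1$, so $j=0$.
Thus $(\ell,\beta)\in T$, and $(u,s)$ is the unique solution of
Eqs.\,(\ref{constraints}).

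\subsection{Uniform density}

Suppose instead that $V=0$. Since $\kappa\ne-1$, both $n_A$ and $n_B$
are constant, and $\psi_A$ is a single plane wave. After a boost and, if
necessary, a complex conjugation, we may take $\psi_A=\sqrt{x_A}$ and
$u\ge0$. The inequality $\mu_A>\mu_B$ then requires $u>1/2$.

If $u=k+1/2$ with an integer $k$, then
$\psi_B=({\bf c}_0+{\bf c}_1e^{i\theta})e^{ik\theta}$ with
${\bf c}_0^*\cdot{\bf c}_1=0$. The variation
\begin{equation}
\xi_A=\frac{e^{i\theta}}{\sqrt{x_A}},\qquad
\xi_B=-\frac{({\bf c}_1+{\bf c}_0e^{i\theta})e^{ik\theta}}{x_B}
\end{equation}
is allowed and has ${\rm Re}\,\psi^*\cdot\xi=0$. It gives
$Q=(1-2u)/x_A<0$, which excludes this case.

Therefore $|u-k|<1/2$ for some $k\ge1$, and $\psi_B$ is a constant
vector times $e^{ik\theta}$. As in Refs.\,\cite{prl,smek}, we admix the
neighboring modes. Put $v_A=u$ and $v_B=u-k$, and for real $t_\alpha$
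let
\begin{equation}
\xi_\alpha=\frac{t_\alpha}{x_\alpha}
(\cos\theta+2iv_\alpha\sin\theta)\,\psi_\alpha .
\end{equation}
This variation is allowed, and
\begin{equation}
Q=\gamma(t_A+t_B)^2-2\sum_\alpha\frac{v_\alpha^2-\frac14}{x_\alpha}\,
t_\alpha^2 .
\label{form}
\end{equation}
The determinant of this form is
\begin{equation}
\frac{4(v_A^2-\frac14)(\frac14-v_B^2)}{x_Ax_B}
\Big(\frac{F_k(u)}\beta-1\Big).
\label{det}
\end{equation}
It must be nonnegative, so $\beta\le\beta_k$. By Eq.\,(\ref{half}) the
angular momentum $kx_B$ of the transformed state lies in $(0,1/2)$. It
differs from $\pm\ell$ by an integer, so the transformation was the
identity. Thus $\ell=kx_B$ with $k\ge2$, and $(\ell,\beta)\in\Sigma$.

The sets $T$ and $\Sigma$ are disjoint. Every minimizer is therefore
uniform in case (b) and nonuniform in case (c). In both cases $\psi_B$
is a scalar function times a constant vector, whose direction does not
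affect the energy. We may choose this vector to reproduce the fractions
$x_2,\dots,x_d$. The enlarged problem thus has the same minimum as the
original one, and every yrast state is among the minimizers just found.
The fractions fix the vector up to the phases of its components. This
completes the proof of Theorem 1.

\section{Cusps and persistent currents}

Let $x_A>x_B$. By the proposition and Eqs.\,(\ref{Eyr}) and
(\ref{grad}), $\Ey$ is analytic on $T$, and
\begin{equation}
\partial\Ey/\partial\ell=2u .
\label{slope}
\end{equation}
Equation (\ref{sym}) extends these statements to $\ell>1/2$. The linear
parts of the line obey Eq.\,(\ref{slope}) with $u=1/2$.

Now fix $\beta\le\beta_k$ and let $\ell\to kx_B$ from within $T$. By
Sec.\,IV, $s\to0$, and every limit point of $u$ solves $F_k(u)=\beta$.
Equation (\ref{Eyr}) tends to $\gamma/2+k^2x_B$, so the yrast line is
continuous.

To find the one-sided slopes, consider the form (\ref{form}). Its larger
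eigenvalue is positive. Its smaller eigenvalue is strictly concave in
$u$ and, by Eq.\,(\ref{det}), is a positive multiple of $F_k-\beta$. For
$k\ge2$ and $\beta<\beta_k$ there are thus exactly two roots $u_-<u_+$,
with $F_k'(u_-)>0>F_k'(u_+)$. Equation (\ref{grad}) gives
$\Lambda_s=-F_u/2$, and $F_u\to F_k'$ as $s\to0$ (see Appendix 1). Hence
$\Lambda<kx_B$ near $(u_-,0)$ and $\Lambda>kx_B$ near $(u_+,0)$. The
slope jumps upward, from $2u_-$ to $2u_+$. At $\beta=\beta_k$ the roots
merge and the slope is continuous. For $k=1$ the smaller eigenvalue
vanishes at $u=1/2$, there is one root $u_+$, and the slope jumps from
$1$ to $2u_+$; here we set $u_-=1/2$. These are the cusps described in
Ref.\,\cite{wz}, and there are no other singularities in
$0<\ell\le1/2$.

We turn to the local minima of $\Ey$. Since $L$ is continuous on $H^1$,
the yrast state at such a point minimizes the energy locally even when
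its angular momentum is free to change. For integer $q\ge1$ define
\begin{equation}
B_q=\sup_{s>0}F(q,s)
=\sup_{s>0}\Big[\frac{x_A}{y_A(q,s)}-\frac{\pi^2x_B}{KE}\Big].
\label{Bq}
\end{equation}
Here we used $y_B=y_1$ at integer $u$.

{\bf Theorem 2.} {\it The yrast line has a local minimum in $(q-1,q]$
if and only if $2/\gamma<B_q$. This occurs at sufficiently strong
coupling if and only if $x_B<X_q$, where the number $X_q$, given in
Eq.\,(\ref{Xq}), satisfies
\begin{equation}
\frac1{2\pi(q+0.3)}<X_q\le\frac1{4q-2}
\label{Xbounds}
\end{equation}
and $2\pi qX_q\to1$ as $q\to\infty$. For $1/(4q^2)\le x_B<X_q$, a range
that is nonempty for every $q\ge2$, all these minima are gray-bright
waves at rest.}

We first study the sign of $B_q$. Write $y_A(q,s)=y_3+z^2$. Since
$y_3-y_1=\omega^2$ and $\omega h=E/\pi$, we have $B_q>0$ exactly when
$x_B$ is smaller than
\begin{equation}
X_q=\sup_{s>0}\ \frac{E}{\pi}\,\frac{\omega}{z^2+\omega^2}.
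\label{Xq}
\end{equation}
Equation (\ref{z}) of Appendix 1 gives $q-1/2\le z<q+0.3$. In addition
$1<E<\pi/2$, and $\omega$ takes all values above $1/2$. The choice
$\omega=q+0.3$ yields the lower bound in Eq.\,(\ref{Xbounds}). The
expression in Eq.\,(\ref{Xq}) is at most $E/(2\pi z)$, which yields the
upper bound. For $\omega\le\sqrt q$ the expression is $O(q^{-3/2})$,
while for $\omega>\sqrt q$ we have $E\to1$ uniformly as $q\to\infty$.
This proves the limit.

If $x_A\le x_B$, then $B_q\le0$, and $\Ey$ increases strictly for
$\ell\ge0$ by Theorem 1(a). We may therefore assume $x_A>x_B$. For
$0\le\ell<1$ consider
\begin{equation}
\Ey(q-\ell)=\Ey(\ell)+q^2-2q\ell .
\label{shift}
\end{equation}
This function of $\ell$ is continuous. Apart from finitely many points
its derivative is $2(u-q)$, which is negative near $\ell=0$. If $u>q$
somewhere, it has a local minimum. Otherwise it decreases strictly.
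Indeed, $u=q$ on an interval would make the analytic function
$F(q,\cdot)$ equal to $\beta$ for all $s$, contrary to
Eq.\,(\ref{bound}).

It remains to see when $u>q$ occurs. If it occurs at
$(\ell,\beta)\in T$, we increase $\beta$ at fixed $\ell$. The point
stays in $T$, and $u\to1/2$ by Eq.\,(\ref{bound}). Thus $u=q$ at some
larger value of $\beta$, which gives $\beta<B_q$. Conversely, if
$F(q,s)>\beta$ for some $s$, then Eq.\,(\ref{bound}) and continuity give
$F(u,s)=\beta$ for some $u>q$. This proves the criterion.

A minimum of the function (\ref{shift}) at a plane wave requires
$\ell<1/2$ and $u_-\le q\le u_+$. This means $k=q$ and
$F_q(q)\ge\beta$, i.e.,
\begin{equation}
2\gamma\,(1-4q^2x_B)\ge4q^2-1,
\label{WZ}
\end{equation}
which is the condition of Refs.\,\cite{wz,smek}. It cannot hold for
$x_B\ge1/(4q^2)$. The minimum then lies in $T$ and has $u=q$, so that
the state $e^{iq\theta}\Psi_{q,s}^*$ has zero velocity. Finally,
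$2\pi(q+0.3)<4q^2$ for $q\ge2$. This proves Theorem 2.

In these states the majority circulates with winding number $q$. The
minority has a real profile proportional to ${\rm dn}(\omega\theta|m)$
and rests in the density dip of the majority. For $x_B=0.01$, for
example, Eq.\,(\ref{WZ}) allows only $q\le4$, however strong the
coupling. Theorem 2 gives a metastable current for every $q\le15$ once
$\gamma$ is large enough.

\section{Conclusions}

We have found all mean-field yrast states of a Bose mixture on a ring
with equal masses and a common repulsive coupling. The linear relation
between the densities, the gray-bright character of the wave, and its
single density dip all follow from minimality. The constraints determine
the wave uniquely, so the yrast line has no branch crossings. For two
components this establishes the picture of Refs.\,\cite{smkj,wz} at
every coupling. For more components, all minority species share one
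orbital outside the linear part of the line.

Persistent currents are governed by Eq.\,(\ref{Bq}), whose $s\to0$ limit
is the plane-wave condition. At strong coupling and small $x_B$, the
largest winding number with a local minimum grows as $1/(2\pi x_B)$,
compared with $1/(2\sqrt{x_B})$ for plane waves.

The proof uses the equality of the masses and couplings in an essential
way, since all components must be eigenfunctions of one operator. The
numerical results of Ref.\,\cite{tang} indicate that uniqueness can fail
without this symmetry. We have not addressed corrections to mean-field
theory or the lifetimes of the metastable currents.

\section*{Appendix 1}

Here we collect the properties of the Bloch waves used above. For
$\rho>0$ and constant $J$, the function $\sqrt\rho\,\exp(-i\int J/\rho)$
solves $-\phi''+2w\phi=\epsilon\phi$ if and only if
\begin{equation}
2\rho\rho''-\rho'^2-4(2w-\epsilon)\rho^2=4J^2 .
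\label{radial}
\end{equation}
Insert $\rho=1+w/y$ and $\epsilon=y+a$, and use $w'^2=-4R(-w)$ and
$w''=2R'(-w)$. The left side becomes $4/y^2$ times
\begin{equation}
R(-w)+R'(-w)(y+w)+(y+a-2w)(y+w)^2 .
\end{equation}
This is the Taylor expansion of $R(y)$ about $-w$, which proves
Eq.\,(\ref{blochwave}).

At $y=y_1$ we have $v=0$. As $y\to y_2$ or $y\to y_3$, the density
develops one double zero per period. The phase changes by $\pi$ there,
so $|v|\to1/2$. Inside the bands the Hellmann-Feynman theorem gives
$2J\,dv/dy=1$. The implicit function theorem then shows that
$\epsilon_A$ is analytic for $u\ne1/2$. For $0<u<1$, $\epsilon_A$ is the
second eigenvalue of $H_{u,s}$ and is simple, and $\epsilon_B$ is simple
for all $u$. Simple eigenvalues are analytic \cite{kato}, so both
functions are analytic for all $u$ and all $s>0$. Their symmetry under
$u\to1-u$ holds because the band energy is even in $v$.

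Put $z=\sqrt{y_A-y_3}$. Integration of $d|v|/dy=y/(2\sqrt R)$ over the
upper band, with $y=y_3+t^2$, gives
\begin{equation}
|u-\tfrac12|=\int_0^z\frac{y\,dt}{\sqrt{(y-y_1)(y-y_2)}} .
\label{quasi}
\end{equation}
The integrand is at most $1$ and at least
$y/(y-y_1)=1-\omega^2h/(t^2+\omega^2)$. Since
$\pi\omega h/2=E/2<\pi/4$, we find
\begin{equation}
|u-\tfrac12|\le z\le|u-\tfrac12|+\frac\pi4 .
\label{z}
\end{equation}
By Eqs.\,(\ref{w}) and (\ref{s}), $y_3=-w(0)\ge\sqrt{2s}$. Hence
$y_A\ge\sqrt{2s}+(u-\frac12)^2$. Together with $y_B<0$, this proves
Eq.\,(\ref{bound}).

As $s\to0$ we have $w\to0$ uniformly, $a\to1/4$, and
$R(y)\to y^2(y+\frac14)$. Let also $u\to u_0>1/2$, and let $k$ be an
integer nearest to $u_0$. Equation (\ref{quasi}) gives
$y_A\to u_0^2-\frac14$, and the variational principle gives
$y_B\to(u_0-k)^2-\frac14$. If $u_0$ is a half-integer, $y_B$ tends to
zero from below and $F\to-\infty$. Otherwise Eq.\,(\ref{blochwave})
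gives $J_A\to u_0$ and $J_B\to u_0-k$, which proves Eq.\,(\ref{edge}).
It also shows that $F_u=-2\sum_\alpha x_\alpha J_\alpha/y_\alpha^2$
tends to $F_k'(u_0)$.

Near $(u,s)=(1/2,0)$ we use degenerate perturbation theory \cite{kato}.
The lowest eigenvalue $1/4$ of $(p-\frac12)^2$ is isolated, with
eigenfunctions $1$ and $e^{i\theta}$. Since
$w=-\sqrt{2s}\cos\theta+O(s)$, the effective Hamiltonian on this pair is
\begin{equation}
\frac14+r\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\
-\sin\vartheta&-\cos\vartheta\end{pmatrix}+O(r^2).
\end{equation}
The splitting is $2r$ for all $\vartheta$, so the eigenvectors of the
displayed matrix are correct up to $O(r)$. Thus
\begin{equation}
\epsilon_{A,B}=\tfrac14\pm r+O(r^2),\quad
J_{A,B}=\pm\tfrac12\cos\vartheta+O(r).
\end{equation}
At $u=1/2$ we have $\epsilon_A=a+y_3$ and $y_3=\sqrt{2s}+O(s)$, so
$a=\frac14+O(s)$. Therefore $y_{A,B}=\pm r+O(r^2)$, and
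Eq.\,(\ref{corner}) follows from Eq.\,(\ref{LF}).

\section*{Appendix 2}

We justify Eqs.\,(\ref{GP}) and (\ref{Q}). Let ${\cal M}\subset H^1$ be
the smooth manifold defined by $\av{n_\alpha}=x_\alpha$. If the
differential of $L$ on ${\cal M}$ is nonzero at the minimizer, the two
equations are the usual first- and second-order Lagrange conditions.

If the differential vanishes, then $\psi_A$ and $\psi_B$ are
eigenfunctions of $p$, and $V=0$. Equation (\ref{GP}) holds for every
$u$ with suitable $\mu_\alpha$, and both $\En$ and $L$ are stationary on
${\cal M}$. Let $Q_1$ and $Q_2$ be their second-order terms in a chart,
so that $Q=Q_1-2uQ_2$. The form $Q_2$ takes both signs, since a higher
or a lower mode can be admixed. We find $u$ by the argument of Finsler's
lemma \cite{finsler}.

Take any $\xi_\pm$ with $Q_2(\xi_\pm)=\pm1$. The polynomial
$Q_2(t\xi_++\xi_-)$ has simple roots $t_-<0<t_+$, with $t_+t_-=-1$. By
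the intermediate value theorem, the constraint $L=\ell$ holds at points
$\varepsilon(t\xi_++\xi_-)$ of the chart with $t\to t_\pm$ as
$\varepsilon\to0$. Minimality therefore gives
$Q_1(t_\pm\xi_++\xi_-)\ge0$. Dividing these inequalities by $|t_\pm|$
and adding them, we obtain
\begin{equation}
Q_1(\xi_+)+Q_1(\xi_-)\ge0 .
\end{equation}
We may thus choose $2u$ between $\sup[-Q_1(\xi_-)]$ and
$\inf Q_1(\xi_+)$. Then $Q\ge0$ wherever $Q_2\ne0$, and by continuity
$Q\ge0$ on the whole tangent space of ${\cal M}$.

\end{document}
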